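\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\Be}{\mathbf e}
\newcommand{\Bg}{\mathbf g}
\newcommand{\Bj}{\mathbf j}
\newcommand{\Bn}{\mathbf n}
\newcommand{\Bp}{\mathbf p}
\newcommand{\Bx}{\mathbf x}
\newcommand{\By}{\mathbf y}
\newcommand{\Bz}{\mathbf z}
\newcommand{\tA}{\widetilde{\mathbf A}}
\newcommand{\BD}{\mathbf D}
\newcommand{\BH}{\mathbf H}
\newcommand{\BM}{\mathbf M}
\newcommand{\BN}{\mathbf N}
\newcommand{\BP}{\mathbf P}
\newcommand{\BT}{\mathbf T}
\newcommand{\BZ}{\mathbf Z}
\newcommand{\Rp}{\mathbf R_\perp}

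\begin{document}

\title{A short proof of the translation bounds on the size of an inclusion for two-dimensional complex conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kang, Kim, Lee, Li and Milton bounded the volume fraction of an inclusion in a planar body with complex conductivity, from above and below, by means of two pairs of boundary voltages and currents. We give a short proof of their bounds which involves no variational principle and no minimization. It rests on a comparison of two $2\times2$ matrices and the Cauchy--Schwarz inequality with a scalar weight. The argument applies to any number of measurements. As a consequence, the optimization over two angles in the original bounds can be replaced, without loss, by solving a $4\times4$ linear system.
\end{abstract}

\noindent{\footnotesize {\bf AMS subject classifications}. 35R30, 35J25, 65N21}

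\section{Introduction}

A basic question in electrical impedance tomography is how much of a body is occupied by a hidden inclusion, when only the boundary is accessible. We study this question for a planar body made of two materials with known complex conductivities.

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain. Let $\chi_1$ be the characteristic function of a measurable subset (the inclusion, or phase 1), let $\chi_2=1-\chi_1$, and let $\sigma=\sigma_1\chi_1+\sigma_2\chi_2$ with complex constants $\sigma_1,\sigma_2$. A voltage $\phi\in H^{1/2}(\p\Omega)$ produces the potential $u\in H^1(\Omega)$ and the boundary current $q$ given by
\begin{equation}\label{pde}
\nabla\cdot\sigma\nabla u=0\ \text{ in }\Omega,\qquad u=\phi,\quad q=\sigma\nabla u\cdot\Bn\ \text{ on }\p\Omega,
\end{equation}
where $\Bn$ is the outward unit normal. The aim is to bound the volume fraction $f_1=|\Omega|^{-1}\int_\Omega\chi_1$ in terms of a few pairs $(\phi,q)$.

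For real conductivities, Kang--Seo--Sheen \cite{KSS} and Alessandrini--Rosset--Seo \cite{ARS} obtained size estimates from elliptic theory. Kang--Kim--Milton \cite{KKM} found explicit sharp bounds by the translation method of Murat--Tartar and Lurie--Cherkaev (see \cite{Mbook}). For complex conductivities and one measurement, Beretta--Francini--Vessella \cite{BFV} used elliptic estimates, and Thaler--Milton \cite{TM} used the splitting method of Milton--Nguyen \cite{MN}.

The bounds considered here are the main result of Kang--Kim--Lee--Li--Milton \cite{KKLLM}, and they use two measurements. The proof in \cite{KKLLM}, the only one we know of, starts from the Cherkaev--Gibiansky minimum principle \cite{CG}. It translates that principle by an $8\times8$ matrix, relaxes the constraints, and solves the resulting degenerate problem through a lemma on pseudo-inverses. The answer is then evaluated by a block diagonalization and a computation of ranges. A separate sign analysis shows that the translation is admissible.

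Our proof needs none of these steps. When planar vectors are written as complex numbers, the measured quantities form a Hermitian matrix which is a sum of two Gram matrices. We discard one of them. The integrand of the other dominates the square of a single scalar field divided by the weight $1+\lambda\chi_1$, where $\lambda>0$ is an explicit constant. The mean of this weight is $1+\lambda f_1$, so the Cauchy--Schwarz inequality bounds $f_1$. Admissibility is read off from one determinant and one weighted trace.

Several ingredients are borrowed. The null Lagrangians, the matrices $\BP^\pm$ below and the values of the translation parameters come from \cite{KKLLM}, where the choice of parameters follows Gibiansky--Milton \cite{GM}. The real form \eqref{law} of Ohm's law is that of \cite{CG}. The idea of deriving bounds from the positivity of a square instead of a minimum principle appears in Matheron \cite{Mat} (see \cite[Section 16.5]{Mbook}) and in \cite{MN,TM}, where it is applied to other bounds. The contribution of this paper is the reduction of the bounds of \cite{KKLLM} to the scalar inequality \eqref{cs}, the short proof of admissibility, and Corollary \ref{cor}. No result of the cited papers is assumed.

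Section \ref{sec:null} puts the null Lagrangians in complex form, and Section \ref{sec:trans} proves the basic inequality. The bounds of \cite{KKLLM} are stated and deduced in Section \ref{sec:bounds}. Section \ref{sec:angles} removes the optimization over angles. The appendix proves a lemma on $2\times2$ matrices.

\section{Null Lagrangians in complex form}\label{sec:null}

Single and double primes denote real and imaginary parts, $\la\cdot\ra$ is the mean over $\Omega$, and $*$ is the conjugate transpose. As in \cite{KKLLM}, we assume
\begin{equation}\label{hyp}
\sigma_1'>0,\quad \sigma_2'>0,\qquad |\sigma_1|\ne|\sigma_2|,\qquad \sigma_1/\sigma_2\notin\mathbb R .
\end{equation}

Let $u_k$ solve \eqref{pde} with Cauchy data $(\phi_k,q_k)$, $k=1,\dots,n$. Put $\Be_k=-\nabla u_k$ and $\Bj_k=\sigma\Be_k$. Solving the last relation for $\Be_k'$ and $\Bj_k''$ gives
\begin{equation}\label{law}
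\begin{bmatrix}\Be_k'\\ \Bj_k''\end{bmatrix}=\BD\begin{bmatrix}\Bj_k'\\ \Be_k''\end{bmatrix},
\qquad
\BD:=\frac1{\sigma'}\begin{bmatrix}1&\sigma''\\ \sigma''&|\sigma|^2\end{bmatrix},
\end{equation}
where the entries of $\BD$ multiply vectors as scalars. Let $\Rp=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. For real parameters $t_1,t_2,t_3$ define
\begin{align*}
\tilde a_{kl}&:=\la\,\Bj_k'\cdot\Be_l'+\Be_k''\cdot\Bj_l''+t_3(\Bj_k'\cdot\Be_l''+\Be_k''\cdot\Bj_l')\,\ra,\\
b_{kl}&:=\la\,t_1\,\Bj_k'\cdot\Rp\Bj_l'+t_2\,\Be_k''\cdot\Rp\Be_l''\,\ra .
\end{align*}

These numbers and the mean fields are determined by the Cauchy data. Indeed, $\Bj_l$ and $\Rp\Be_l$ are divergence free, with normal components $-q_l$ and $-\p_s\phi_l$, where $s$ is counterclockwise arc length. Also $\Rp\Bj_l=\nabla\psi_l$ with $\psi_l=\int^s q_l\,ds$ on $\p\Omega$. (This potential, which is used in \cite{KKLLM} too, exists when $\Omega$ is simply connected. We assume so, and use it only here.) The divergence theorem gives
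\begin{align*}
|\Omega|\,\tilde a_{kl}&=\int_{\p\Omega}\big[q_k'\phi_l'+\phi_k''q_l''+t_3(q_k'\phi_l''+\phi_k''q_l')\big]\,ds,
&|\Omega|\,\la\Bj_k'\ra&=-\int_{\p\Omega}q_k'\,\Bx\,ds,\\
|\Omega|\,b_{kl}&=\int_{\p\Omega}\big[-t_1q_k'\psi_l'+t_2\,\phi_k''\,\p_s\phi_l''\big]\,ds,
&|\Omega|\,\la\Be_k''\ra&=-\int_{\p\Omega}\phi_k''\,\Bn\,ds,
\end{align*}
the integrals being understood as duality pairings.

For a real vector $\Bx=(x_1,x_2)$ write $[\Bx]=x_1+ix_2$. Then
\begin{equation}\label{prod}
\overline{[\Bx]}\,[\By]=\Bx\cdot\By+i\,\Bx\cdot\Rp\By .
\end{equation}
Let $\BZ$ be the $2\times n$ complex matrix field with columns $\Bz_k=([\Bj_k'],[\Be_k''])^T$, and let
\[
\BD_{t_3}:=\BD+\begin{bmatrix}0&t_3\\t_3&0\end{bmatrix},\qquad
\BT:=\begin{bmatrix}t_1&0\\0&t_2\end{bmatrix},\qquad
\BP^\pm:=\BD_{t_3}\pm\BT .
\]
By \eqref{law} and \eqref{prod}, $\tilde a_{kl}=\operatorname{Re}\la\Bz_k^*\BD_{t_3}\Bz_l\ra$ and $b_{kl}=\operatorname{Im}\la\Bz_k^*\BT\Bz_l\ra$. The measured $n\times n$ matrix $\BH:=(\tilde a_{kl}+ib_{kl})$ is therefore
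\begin{equation}\label{gram}
\BH=\tfrac12\la\BZ^*\BP^+\BZ\ra+\tfrac12\overline{\la\BZ^*\BP^-\BZ\ra},
\end{equation}
where the bar conjugates each entry.

\section{Translation and a weighted inequality}\label{sec:trans}

We fix the parameters as in \cite[Section 4]{KKLLM}:
\begin{equation}\label{param}
\frac1{t_1}=r\sigma_2''\pm|\sigma_2|\sqrt{r^2+1},\quad t_2=-|\sigma_2|^2t_1,\quad t_3=r\sigma_2't_1,\qquad
r:=\frac{|\sigma_1|^2-|\sigma_2|^2}{2(\sigma_1'\sigma_2''-\sigma_2'\sigma_1'')}.
\end{equation}
The two values of $1/t_1$ have opposite signs, and we take the one for which
\begin{equation}\label{sign}
t_1(|\sigma_1|^2-|\sigma_2|^2)>0 .
\end{equation}
Let $\BP_1^\pm$ and $\BP_2^\pm$ be the values of $\BP^\pm$ in phases 1 and 2. The following lemma is proved in the appendix.

\begin{lem}\label{lem}
The four matrices $\BP_1^\pm$, $\BP_2^\pm$ are positive semi-definite, $\BP_1^+$ is invertible, and $\BP_2^+$ has rank one. Moreover,
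\[
\lambda:=-\frac{\det(\BP_1^+-\BP_2^+)}{\det\BP_1^+}>0
\qquad\text{and}\qquad \BP_2^+\le(1+\lambda)\BP_1^+ .
\]
\end{lem}

In particular, both terms of \eqref{gram} are positive semi-definite. Write $\BP_2^+=\tau\,\Bp\Bp^T$, where $\tau=\tr\BP_2^+>0$ and $\Bp=(p_1,p_2)^T$ is a real unit vector. Define
\[
\Bg_k:=p_1\la\Bj_k'\ra+p_2\la\Be_k''\ra,\qquad
\BN:=\tfrac12\la\BZ\ra^*\Bp\Bp^T\la\BZ\ra=\Big(\tfrac12\,\overline{[\Bg_k]}\,[\Bg_l]\Big)_{k,l=1}^n .
\]
The matrix $\BN$ is known from the Cauchy data and has rank at most one.

\begin{prop}\label{prop}
For any number $n$ of measurements, $\ \tau\BN\le(1+\lambda f_1)\BH$.
\end{prop}

\begin{proof}
Let $\xi\in\mathbb C^n$, $\Bz=\BZ\xi$, $h=\sqrt\tau\,\Bp^T\Bz$ and $\omega=1+\lambda\chi_1$. Since $|h|^2=\Bz^*\BP_2^+\Bz$, we have $|h|^2\le\omega\,\Bz^*\BP^+\Bz$ almost everywhere. In phase 2 this is an equality, and in phase 1 it is Lemma \ref{lem}. By the Cauchy--Schwarz inequality and \eqref{gram},
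\begin{equation}\label{cs}
2\tau\,\xi^*\BN\xi=|\la h\ra|^2\le\la\omega\ra\,\Big\la\frac{|h|^2}{\omega}\Big\ra
\le\la\omega\ra\,\la\Bz^*\BP^+\Bz\ra\le2\la\omega\ra\,\xi^*\BH\xi .
\end{equation}
Finally, $\la\omega\ra=1+\lambda f_1$.
\end{proof}

\section{Translation bounds}\label{sec:bounds}

Suppose that $(\phi_1,q_1)$ and $(\phi_2,q_2)$ have been measured. For real $\theta_1,\theta_2$, apply the definitions above with $n=2$ to the Cauchy data $e^{i\theta_k}(\phi_k,q_k)$, $k=1,2$. Then
\[
\BH=\tA+ib\Rp,\qquad \BN=\BM+im\Rp,
\]
where the real symmetric matrices $\tA,\BM$ and the real numbers $b,m$ are
\[
\tA=(\tilde a_{kl}),\qquad b=b_{12},\qquad \BM=\tfrac12(\Bg_k\cdot\Bg_l),\qquad m=\tfrac12\,\Bg_1\cdot\Rp\Bg_2 .
\]
These are the quantities with the same names in \cite{KKLLM}.\footnote{There $\BM$ and $m\Rp$ are introduced as the upper blocks of a $4\times4$ product. That product equals $\frac12(\gamma\gamma^T+\delta\delta^T)$, where $\gamma=(g_{11},g_{21},g_{12},g_{22})^T$, $\delta=(-g_{12},-g_{22},g_{11},g_{21})^T$ and $\Bg_k=(g_{k1},g_{k2})$. This gives the formulas above.} With $\adj$ denoting the adjugate, set
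\begin{align*}
L_1(\theta_1,\theta_2)&:=-\frac{\tr\BP_2^+\,\det\BP_1^+}{\det(\BP_1^+-\BP_2^+)}
\left(\frac{\tr\BM}{\tr\tA}-\frac1{\tr\BP_2^+}\right),\\
L_2(\theta_1,\theta_2)&:=-\frac{\tr\BP_2^+\,\det\BP_1^+}{\det(\BP_1^+-\BP_2^+)}
\left(\frac{\tr(\tA\adj\BM)-2bm}{\det\tA-b^2}-\frac1{\tr\BP_2^+}\right).
\end{align*}
Each is defined at the angles where its denominator, $\tr\tA$ or $\det\tA-b^2$, is nonzero. Let $\widehat L_k$ be obtained by the same construction with the two phases interchanged throughout, including in \eqref{param} and \eqref{sign}. Put $U_k:=1-\widehat L_k$.

\begin{thm}[Kang--Kim--Lee--Li--Milton]\label{thm}
Under the assumptions \eqref{hyp},
\[
\max_{k=1,2}\ \sup_{\theta_1,\theta_2}L_k(\theta_1,\theta_2)\ \le\ f_1\ \le\ \min_{k=1,2}\ \inf_{\theta_1,\theta_2}U_k(\theta_1,\theta_2).
\]
\end{thm}

\begin{proof}
Fix the angles and let $c=1+\lambda f_1>0$. By Proposition \ref{prop}, the matrix $c\BH-\tau\BN$ has nonnegative trace and determinant. Since $\det\BN=\det\BM-m^2=0$, this reads
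\[
c\,\tr\tA\ge\tau\tr\BM,\qquad
c^2(\det\tA-b^2)\ge c\,\tau\big(\tr(\tA\adj\BM)-2bm\big).
\]
The numbers $\tr\tA=\tr\BH$ and $\det\tA-b^2=\det\BH$ are nonnegative because $\BH\ge0$, so we may divide by them when they are nonzero. The prefactor in $L_1$ and $L_2$ is $\tau/\lambda$, and we obtain $L_k\le(c-1)/\lambda=f_1$ for $k=1,2$. The assumptions \eqref{hyp} are symmetric in the two phases, so also $\widehat L_k\le1-f_1$.
\end{proof}

\section{Bounds without optimization over the angles}\label{sec:angles}

In \cite{KKLLM} the extrema in Theorem \ref{thm} are approximated on a grid of $200\times200$ pairs of angles. Proposition \ref{prop} gives bounds that are at least as good and need no search. Take $n=4$ and $(\phi_{k+2},q_{k+2})=i(\phi_k,q_k)$ for $k=1,2$, so that no new measurement is made. Define $\eta\in\mathbb C^4$ by $\eta_k=\sqrt{\tau/2}\;\overline{[\Bg_k]}$. Then $\tau\BN=\eta\eta^*$.

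\begin{cor}\label{cor}
The $4\times4$ system $\BH\xi=\eta$ has a solution, and $L_*:=(\eta^*\xi-1)/\lambda$ satisfies
\[
L_k(\theta_1,\theta_2)\le L_*\le f_1\qquad\text{for $k=1,2$ and all $\theta_1,\theta_2$ at which $L_k$ is defined.}
\]
Likewise, $f_1\le1-\widehat L_*\le U_k(\theta_1,\theta_2)$, where $\widehat L_*$ is $L_*$ with the phases interchanged.
\end{cor}

\begin{proof}
By Proposition \ref{prop}, $\eta$ is orthogonal to $\ker\BH$, so $\xi$ exists. Let $c_*=\eta^*\xi=\xi^*\BH\xi\ge0$. Testing the proposition on $\xi$ gives $c_*^2\le(1+\lambda f_1)c_*$, whence $L_*\le f_1$.

For every $\zeta\in\mathbb C^4$ we have $|\eta^*\zeta|^2=|\xi^*\BH\zeta|^2\le c_*\,\zeta^*\BH\zeta$. Thus $\tau\BN\le c\BH$ for every $c>c_*$. Since $e^{i\theta_k}\phi_k=\phi_k\cos\theta_k+\phi_{k+2}\sin\theta_k$, the $2\times2$ matrices of Section \ref{sec:bounds} are $S^T\BH S$ and $S^T\BN S$ for a real $4\times2$ matrix $S$. They therefore satisfy the same inequality, and the proof of Theorem \ref{thm} gives $L_k\le(c-1)/\lambda$. Let $c\downarrow c_*$. The upper bounds follow by interchanging the phases.
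\end{proof}

\section*{Conclusion}

All four bounds of \cite{KKLLM} follow from the weighted Cauchy--Schwarz inequality \eqref{cs} by taking a trace or a determinant. The volume fraction enters only as the mean of the weight, and no regularity of the inclusion is required. The same inequality covers any number of measurements and removes the search over angles. These statements concern exact data, and we have not studied the effect of noise on $L_*$.

\appendix
\section{Proof of Lemma \ref{lem}}

Squaring the formula for $1/t_1$ in \eqref{param} gives $t_1^{-2}-2r\sigma_2''t_1^{-1}=r^2(\sigma_2')^2+|\sigma_2|^2$, that is, $1+t_1t_2-t_3^2=2r\sigma_2''t_1$. Hence
\begin{align*}
\sigma'\det\BP^\pm&=(1+t_1t_2-t_3^2)\sigma'-2t_3\sigma''\pm(t_1|\sigma|^2+t_2)\\
&=t_1\big[\,2r(\sigma'\sigma_2''-\sigma_2'\sigma'')\pm(|\sigma|^2-|\sigma_2|^2)\,\big].
\end{align*}
For $\sigma=\sigma_2$ this vanishes. For $\sigma=\sigma_1$ it equals $(1\pm1)\,t_1(|\sigma_1|^2-|\sigma_2|^2)$, by the definition of $r$. So $\det\BP_2^\pm=\det\BP_1^-=0$, and $\det\BP_1^+>0$ by \eqref{sign}.

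A real symmetric $2\times2$ matrix with nonnegative determinant is semi-definite. Each of the four matrices has a positive diagonal entry, because
\[
|\sigma_2|^2(\BP^\pm)_{11}+(\BP^\pm)_{22}=\frac{|\sigma_2|^2+|\sigma|^2}{\sigma'}>0 .
\]
Thus all four are positive semi-definite and nonzero, and $\BP_2^+$ has rank one.

Let $\BD_1,\BD_2$ be the values of $\BD$ in the two phases. Both have determinant one, so
\[
\det(\BP_1^+-\BP_2^+)=\det(\BD_1-\BD_2)=2-\frac{|\sigma_1|^2+|\sigma_2|^2-2\sigma_1''\sigma_2''}{\sigma_1'\sigma_2'}
=-\frac{|\sigma_1-\sigma_2|^2}{\sigma_1'\sigma_2'}<0 .
\]
Hence $\lambda>0$. Finally, write $\BP_2^+=ww^T$ with $w\in\mathbb R^2$. The identity
\[
\det(\BP_1^+-ww^T)=\big(1-w^T(\BP_1^+)^{-1}w\big)\det\BP_1^+
\]
shows that $w^T(\BP_1^+)^{-1}w=1+\lambda$. The Cauchy--Schwarz inequality for the inner product defined by $\BP_1^+$ then gives $|w^T\Bz|^2\le(1+\lambda)\,\Bz^*\BP_1^+\Bz$ for all $\Bz\in\mathbb C^2$. \qed

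\end{document}
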